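# On the Tightness of First Passage Times on the Lamplighter Graph and on Products of Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first passage percolation on the lamplighter graph over $\mathbb Z$. For every integrable weight distribution bounded away from zero, we prove that the passage time from the origin to the sphere of radius $n$ has fluctuations of order one. For such weights, this answers the case $\mathbb Z$ of a question of Benjamini and Zeitouni. The proof bounds the lower tail by counting independent restarts, and it rules out long returns of the lamplighter by unfolding them. We also settle two conjectures of Benjamini and Maillard. Passage times along the second factor of $\mathbb T_d\times G$ are tight for every graph $G$, whereas point-to-point passage times on $\mathbb T_d\times\mathbb T_d$ need not be tight.

## 1. Introduction

In first passage percolation (FPP), the edges of a graph carry i.i.d. nonnegative weights, and the passage time $T(x,y)$ is the infimum of the weights of paths from $x$ to $y$. The size of its fluctuations depends strongly on the geometry. They diverge on $\mathbb Z^2$ [17, 18], and on hyperbolic groups the variance grows linearly along geodesics [2]. On a rooted regular tree, FPP is a branching random walk, and the passage time to a sphere is tight around its mean [9, 16].

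Benjamini and Zeitouni [5] extended the last result to graphs that contain two disjoint copies of themselves, such as the lamplighter graph over $\mathbb N$. No connected regular graph has this property. Their Question 1 asks for tightness on lamplighter groups, starting with the one over $\mathbb Z$. Benjamini and Maillard [4] met the same obstacle on $\mathbb T_d\times G$, where $\mathbb T_d$ is the $d$-regular tree. They bounded the fluctuations between two points at distance $n$ in a copy of $G$ by $O(\log n)$, and conjectured that the true order is one. They made the same conjecture for arbitrary pairs of vertices in $\mathbb T_d\times \mathbb T_d$. We know of no later progress on these three problems.

Our starting point is the method of Blanchet, Cai, Mohanty and Zhang [7] for first passage times of branching random walks, which builds on McDiarmid [16]. A short initial period produces exponentially many independent restarts, and their number is balanced against the chance that one of them succeeds. On the lamplighter graph we need this balance with the correct exponential rate.

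The results are stated in Section 1.2. The lamplighter graph is treated in Section 2 and products in Section 3.

### 1.1. Notation and assumptions

Let $X\ge0$ denote a generic edge weight. We use the following assumptions:

- **(A1)** $\mathbb E[X]<\infty$;
- **(A2)** $a:=\operatorname{ess\,inf}X>0$.

The *lamplighter graph* $\mathcal L$ has vertices $(\eta,p)$, where $\eta\subset\mathbb Z$ is the finite set of lit lamps and $p\in\mathbb Z$ is the *position*. A *move* joins $(\eta,p)$ to $(\eta,p+1)$, and a *switch* joins $(\eta,p)$ to $(\eta\triangle\{p\},p)$. This is a Cayley graph for the product
$$(\eta,p)(\eta',p')=(\eta\triangle(\eta'+p),\,p+p'),$$
with identity $o=(\emptyset,0)$. Left multiplications and the reflection $(\eta,p)\mapsto(-\eta,-p)$ are automorphisms.

We write $|x|$ for the graph distance from the origin and $\#A$ for cardinality. Intervals of positions are intervals of integers. If $[l,r]$ is the smallest interval containing $\eta\cup\{0,p\}$, then (see [8])
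$$|(\eta,p)|=\#\eta+2(r-l)-|p|. \tag{1}$$
The passage time to the sphere is $Z_n:=\min_{|x|=n}T(o,x)$. The constants $C,c>0$ may change from line to line and never depend on $n$.

We use the BK inequality [1, 6] in the following form. If $\mathcal P_1,\dots,\mathcal P_L$ are finite families of paths and $T(\gamma)$ is the weight of $\gamma$, then
$$\mathbb P\big(\exists\text{ edge-disjoint }\gamma_i\in\mathcal P_i\text{ with }T(\gamma_i)\le s_i\ \forall i\big)\le\prod_{i=1}^L\mathbb P\big(\exists\gamma\in\mathcal P_i:\ T(\gamma)\le s_i\big). \tag{2}$$

### 1.2. Main results

**Theorem 1.** *Assume (A1) and (A2). On $\mathcal L$,*
$$\sup_n\mathbb E\big|Z_n-\mathbb E Z_n\big|<\infty .$$
*In particular, $\{Z_n-\mathbb EZ_n\}_{n\ge1}$ is tight. If $X$ is also bounded, then $\mathbb P(|Z_n-\mathbb EZ_n|>y)\le Ce^{-cy}$ for all $n$ and $y\ge 0$.*

Atoms are allowed, including an atom of any size at $a$. The theorem does not cover weights with $a=0$, such as exponential weights, or base groups other than $\mathbb Z$.

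Next, let $\Gamma$ be a nonamenable group with a finite symmetric generating set $S\not\ni1$. By Kesten's theorem [13], the transition operator of simple random walk on $\mathrm{Cay}(\Gamma,S)$ has norm $\rho<1$ on $\ell^2(\Gamma)$. Products of graphs are Cartesian.

**Theorem 2.** *Assume (A1). Let $G$ be any countable connected graph, and let $x,y\in G$. On $\mathrm{Cay}(\Gamma,S)\times G$, the passage time $F=T((1,x),(1,y))$ satisfies*
$$\mathbb E|F-\mathbb EF|\le\frac{2\,\mathbb E[X]}{1-\rho},\qquad \operatorname{Var}F\le\frac{2\,\mathbb E[X^2]}{1-\rho}.$$

For $d\ge3$, the tree $\mathbb T_d$ is such a Cayley graph, with $\rho=2\sqrt{d-1}/d$. Theorem 2 therefore proves the main conjecture of [4], without the hypothesis (H) imposed there. The second conjecture of [4] is false.

**Theorem 3.** *Let $d\ge3$, and let $X$ be uniform on $[1,1+\varepsilon]$ with $\varepsilon=\varepsilon(d)>0$ small enough. There exist $c>0$ and vertices $x$ of $\mathbb T_d\times\mathbb T_d$, arbitrarily far from the origin $o$, such that*
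$$\mathbb P\big(T(o,x)\in I\big)\le \tfrac23\quad\text{for every interval $I$ of length at most }c\sqrt{\log|x|}.$$

### 1.3. Proof strategy

If the lamplighter never returns to position $0$, tightness follows from [5]. We show that allowing returns saves only $O(1)$ time.

Cut a geodesic at its last visit to position $0$. The first part is a *loop* of the lamplighter, and the second part stays on a half-line. The chance that the loop gives a large saving is at most the expected number of loops times a lower tail probability on the half-line.

We bound that tail by restarts. If paths moving to the right supply $M$ independent restarts at a given time and distance, then each restart beats the median with probability $O(1/M)$. It remains to show that such paths outnumber loops by an exponential factor.

For this we straighten a loop by the unfolding of Hammersley and Welsh [11]. A loop crosses its range twice, so each lamp has two copies after unfolding. If both copies are often lit, the unfolded path gains distance. If not, lighting a few pairs gains entropy, as in Kesten's pattern theorem [14]. All errors are subexponential in the size of the loop and do not depend on $n$.

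For Theorem 2, the restarts are not independent, and a spectral gap takes the place of independence. For Theorem 3, we find endpoints whose geodesics use a fixed copy of $\mathbb N^2$ on logarithmically many scales.

## 2. Proof of Theorem 1

Throughout this section we assume (A1) and (A2). Fix $K$ with $\mathbb P(X\le K)\ge1/2$.

### 2.1. Warming up on the half-line

Let $\mathcal H$ be the subgraph induced by $o$ and the vertices $(\eta,p)$ with $p\ge1$ and $\eta\subset[1,\infty)$. Let $Z_n^+$ be the passage time within $\mathcal H$ from $o$ to $\{x:|x|\ge n\}$. Put
$$Y_n:=Z_n^+-an\quad(n\ge0),\qquad Y_n:=0\quad(n<0).$$
By (A2), $Y_n$ is nondecreasing in $n$. Also $Z_n-an\le Y_n$. Let $q_n$ be a median of $Y_n$.

A *bridge* of span $W\ge1$ is a walk from $o$ to a vertex $y=(\xi,W)$ whose position stays in $[1,W]$ after time zero. Necessarily $\xi\subset[1,W]$. Let $\tau(y)$ be the least weight of such a bridge, and call $\Delta(y):=\tau(y)-a|y|\ge0$ its *excess*. By (1),
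$$|y|=\#\xi+W,\qquad |yg|=|y|+|g|\quad\text{for }g\in\mathcal H .$$

For fixed $W$, the $2^W$ subgraphs $y\mathcal H$ are disjoint and share no edge with any bridge of span $W$. They therefore carry copies $(Y^y_n)_n$ of $(Y_n)_n$ that are independent of each other and of those bridges. Concatenating paths gives
$$Y_n\le\Delta(y)+Y^y_{n-|y|}. \tag{3}$$
For $n\le|y|$, this holds because $Y_n\le Y_{|y|}\le\Delta(y)$.

The following is the Dekking–Host argument, as used in [5].

**Lemma 4.** *We have $\mathbb E|Y_n-q_n|\le4\mathbb E[X]$. If $X\le b$, then $\mathbb P(Y_n>q_n+2bW)\le2^{-2^W}$ for all $W\ge1$.*

*Proof.* With $W=1$, (3) gives $Y_n\le X_1+X_2+\min(Y',Y'')$, where $X_1,X_2$ are edge weights and $Y',Y''$ are independent copies of $Y_n$. Taking expectations gives $\mathbb E|Y'-Y''|\le4\mathbb E[X]$, which implies the first claim. For the second, apply (3) to all $2^W$ endpoints of span $W$, using $\Delta(y)\le2bW$. ∎

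### 2.2. The number of independent restarts

Define
$$v_n(t,k):=\mathbb P(Y_{n-k}\le q_n-t).$$
This is nonincreasing in $t$ and nondecreasing in $k$.

Call a triple $(t,k,h)$, with $k\ge0$ an integer, *achievable* if for some $W$,
$$\mathbb E\,\#\{y=(\xi,W):\ \xi\subset[1,W],\ |y|\ge k,\ \Delta(y)\le t\}\ge e^h. \tag{4}$$
Concatenated bridges use disjoint edges, so a sum of achievable triples is achievable. Taking $W=1$ and $t_*\ge1$ large shows that $(t_*,1,h_*)$ is achievable for some $h_*>0$. Hence so is $(t_*,0,h_*)$.

The next result is our version of the restart argument in [7, Theorem 2] and [16].

**Proposition 5.** *If $(t,k,h)$ is achievable and $h>0$, there is $C=C(t,k,h)$ such that, for all integers $n,j\ge0$,*
$$v_n(jt+C,\,jk)\le Ce^{-hj}.$$

*Proof.* Take $W$ as in (4). Let the children of a bridge endpoint $z$ be the vertices $zy$, where $y$ satisfies the conditions in (4) for the weights translated by $z$. This defines a Galton–Watson process with bounded offspring and mean at least $e^h>1$. For some $c>0$, with positive probability its $j$th generation has at least $ce^{hj}$ members for every $j$.

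Start independent such processes from all $2^J$ endpoints of span $J$. Choose $J$, and then $C_1$, so that with probability at least $4/5$ one process grows in this way and all starting points have excess at most $C_1$. On this event there are at least $N:=\lceil ce^{hj}\rceil$ endpoints $y$ of span $J+jW$ with $|y|\ge jk$ and $\Delta(y)\le jt+C_1$.

Put $v=v_n(jt+C_1+1,jk)$. If one of these endpoints has $Y^y_{n-jk}\le q_n-jt-C_1-1$, then $Y_n\le q_n-1$ by (3). Independence gives
$$\tfrac12\ge\mathbb P(Y_n\le q_n-1)\ge\tfrac45\big(1-(1-v)^N\big).$$
Thus $Nv\le\log(8/3)$, as required. ∎

Applying Proposition 5 to $(t_*,1,h_*)$, we obtain
$$v_n(t,k)\le Ce^{-ct}\qquad\text{whenever }t\ge2t_*k. \tag{5}$$

### 2.3. Proof of Theorem 1 given an estimate on loops

Let $\mathcal O_k$ be the set of vertices $x$ with position $0$ and $|x|=k$. Define
$$m(t,k):=\sum_{x\in\mathcal O_k}\mathbb P\big(T(o,x)\le ak+t\big)\le3^k .$$

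**Proposition 6.** *Suppose that $\mathbb P(X=a)\le0.62$. There exist $C,\delta>0$ such that, for all integers $n,k\ge0$ and $t\ge1$,*
$$m(t,k)\,v_n(t-1,k)\le Ce^{-\delta(t+k)} .$$

*Proof of Theorem 1.* By Lemma 4 and the bound $Z_n-an\le Y_n$, it suffices to prove that
$$\mathbb P(Z_n-an\le q_n-y)\le Ce^{-cy},\qquad y\ge0. \tag{6}$$

Suppose first that $p:=\mathbb P(X=a)>0.62$. Then $p+p^2>1$, and $W=1$ shows that $(0,1,\log(p+p^2))$ is achievable. Proposition 5 gives $v_n(C,j)\to0$ as $j\to\infty$, with $C$ independent of $n$. For $j\ge n$ we have $v_n(C,j)=\mathbf 1_{\{q_n\ge C\}}$, so $q_n<C$. Since $Z_n\ge an$, (6) follows.

Now suppose that $p\le0.62$ and that the event in (6) occurs. Take a self-avoiding path attaining $Z_n$, and let $x$ be its last vertex with position $0$. Put $k=|x|\le n$. Let $t\ge1$ be the integer for which the weight up to $x$ lies in $[ak+t-1,ak+t)$.

The rest of the path lies in $x\mathcal H$ or in its mirror image about $x$. It ends at distance at least $n-k$ from $x$, and its weight is at most $a(n-k)+q_n-(t-1+y)$. The two parts are edge-disjoint, so (2) gives
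$$\mathbb P(Z_n-an\le q_n-y)\le2\sum_{k\ge0}\sum_{t\ge1}m(t,k)\,v_n(t-1+y,k).$$

Fix a small $c'\in(0,1/(2t_*))$. By Proposition 6 and monotonicity of $v_n$, the terms with $t+k\ge c'y$ sum to at most $Ce^{-\delta c'y/2}$. By (5), the other terms sum to at most $C(1+y)^23^{c'y}e^{-cy}$. Taking $c'$ small enough proves (6). ∎

### 2.4. Unfolding loops: proof of Proposition 6

We need three lemmas. The first deals with loops of small excess, and its proof is in the appendix.

**Lemma 7.** *If $\mathbb P(X=a)\le0.62$, there is $\beta>0$ such that $m(t,k)\le Ce^{-ck}$ for $t\le\beta k$.*

The second bounds the cost of lighting extra lamps.

**Lemma 8.** *Let $\xi,P\subset[1,W]$. Let $E$ be the event that some self-avoiding bridge to $(\xi,W)$ has weight at most $s$ and has at most $N$ vertices with position in $P$. Then*
$$\mathbb P\big(\tau(\xi\cup P,W)\le s+2KN\big)\ge2^{-N}\,\mathbb P(E).$$

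*Proof.* Put $F=P\setminus\xi$, and define a bijection of the vertices by
$$\Phi(\eta,p)=\big(\eta\triangle(F\cap(-\infty,p]),\,p\big).$$
It fixes $o$ and sends $(\xi,W)$ to $(\xi\cup P,W)$. Let $\psi$ be the bijection of edges that sends the switch at $z$ to the switch at $\Phi(z)$, and the move with left endpoint $z$ to the move with left endpoint $\Phi(z)$.

Given weights $\omega$, define $\omega'(\psi(e))=\omega(e)$, except that all switches with position in $F$ receive fresh independent weights. Then $\omega'$ has the same law as $\omega$.

For $\omega\in E$, choose a bridge $\gamma$ witnessing $E$. Its image under $\psi$ becomes a bridge to $(\xi\cup P,W)$ once we insert a switch at $\Phi(z)$ for each move of $\gamma$ whose right endpoint $z$ has position in $F$. This walk uses at most $N$ distinct fresh edges, and traverses fresh edges at most $2N$ times in total. Given $\omega$, they all have weight at most $K$ with probability at least $2^{-N}$. ∎

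The third lemma says that bridges strictly outperform loops.

**Lemma 9.** *Fix $0<\beta<A$. There exist $\theta>0$ and $k_1$ with the following property. If $k\ge k_1$, $\beta k\le t\le Ak$ and $m(t,k)>0$, then some achievable triple $(t',k',h')$ with $k'\ge1$ satisfies*
$$\frac{t'}{k'}\le\frac tk-\theta,\qquad\frac{h'}{k'}\ge\frac{\log m(t,k)}k+\theta. \tag{7}$$

*Proof.* Write $m=m(t,k)$ and $s=ak+t$. Fix an integer $\Lambda\ge(a+A)/a$, so that a path of weight at most $s$ has at most $\Lambda k$ edges. All $o(k)$ terms below are uniform in $t$.

*Step 1: cutting.* Let $\gamma$ be a self-avoiding path of weight at most $s$ from $o$ to $(\eta,0)\in\mathcal O_k$. Let $[l,r]$ be its set of positions, and put $w=r-l$. By (1),
$$k\le\#\eta+2w\le3w+1, \tag{8}$$
so $w\ge k/4$ for $k\ge4$.

Cut $\gamma$ at a time when its position is $l$. Going forward, cut at the last time when the remaining path attains its maximal position, then at the last time when what remains attains its minimal position, and so on. Do the same backward in time. Each piece runs from one end of an interval of positions to the other and stays within it. In each time direction, the interval lengths strictly decrease from the second piece onward. Their sum is at most $\Lambda k$, so the number $L$ of pieces is $O(\sqrt k)$.

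List the pieces in order along $\gamma$. The *skeleton* consists of their oriented intervals $I_1,\dots,I_L$ and their weights rounded up to integers $s_1,\dots,s_L$. There are $e^{o(k)}$ possible skeletons.

Let $\zeta_i\subset I_i$ be the set of lamps whose state differs at the two ends of the $i$th piece, so that $\eta=\zeta_1\triangle\cdots\triangle\zeta_L$. The skeleton and $(\zeta_i)$ determine the endpoints of every piece. Let $E_i$ be the event that the endpoints of the $i$th piece are joined by a path with positions in $I_i$ and weight at most $s_i$. By (2) and the pigeonhole principle, some skeleton satisfies
$$\sum_{(\zeta_i)}\prod_{i=1}^L\mathbb P(E_i)\ge m\,e^{-o(k)}, \tag{9}$$
where the sum is over those $(\zeta_i)$ with $(\zeta_1\triangle\cdots\triangle\zeta_L,0)\in\mathcal O_k$. Fix this skeleton.

*Step 2: unfolding.* Lay disjoint copies of $I_1,\dots,I_L$ side by side, all oriented to the right. They form $[1,W]$, where $W=\sum_i\#I_i$. Let $\pi:[1,W]\to[l,r]$ send each point to its original position. Let $\xi\subset[1,W]$ be the union of the copies of the $\zeta_i$. The map $(\zeta_i)\mapsto\xi$ is injective; denote its image by $\mathcal S$.

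After translation and possibly reflection, a path witnessing $E_i$ becomes a bridge of span $\#I_i$ once one move is prepended. That move independently has weight at most $K$ with probability at least $1/2$. Concatenating these bridges and using (9), we get
$$\sum_{\xi\in\mathcal S}\mathbb P\big(\tau(\xi,W)\le s'\big)\ge m\,e^{-o(k)},\qquad s':=s+(K+1)L=s+o(k). \tag{10}$$

The position of $\gamma$ starts and ends at $0$. Hence each $[j-1,j]\subset[l,r]$ lies in at least two of the $I_i$, and $W\ge2w$. For each $j\in[l+1,r]$, fix two points of $\pi^{-1}(j)$. This gives $w$ disjoint *pairs*. Let $D(\xi)$ be the number of pairs contained in $\xi$.

A lamp $j$ belongs to $\eta$ exactly when $\#(\xi\cap\pi^{-1}(j))$ is odd. Thus $\#\xi\ge\#\eta+2D(\xi)$, and (8) gives
$$|(\xi,W)|=\#\xi+W\ge k+2D(\xi),\qquad\xi\in\mathcal S. \tag{11}$$

Let $\varepsilon\in(0,1/16)$ be a constant to be fixed in Step 4, and put $u=\lceil\varepsilon k\rceil$. At least half of the sum in (10) comes either from $\{D\ge u\}$ or from $\{D<u\}$.

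*Step 3: many pairs are lit.* In the first case, (10) and (11) show that
$$\big(t-2au+o(k),\ k,\ \log m-o(k)\big)$$
is achievable. Add $\lfloor au/t_*\rfloor$ copies of $(t_*,0,h_*)$. For large $k$, the resulting triple satisfies (7) with any fixed $\theta<a\varepsilon\min(1,h_*/t_*)$.

*Step 4: few pairs are lit.* In the second case, consider $\xi\in\mathcal S$ with $D(\xi)<u$. For large $k$, a self-avoiding bridge of weight at most $s'$ has at most $2\Lambda k$ vertices. So at most $k/8$ pairs contain the positions of more than $16\Lambda$ of its vertices, and at least $k/8$ pairs do not.

For $P$ a union of $u$ pairs, let $E(\xi,P)$ be the event of Lemma 8 with weight $s'$ and $N=16\Lambda u$. We have shown that
$$\sum_P\mathbb P(E(\xi,P))\ge\binom{\lceil k/8\rceil}{u}\mathbb P\big(\tau(\xi,W)\le s'\big)\ge(16\varepsilon)^{-u}\,\mathbb P\big(\tau(\xi,W)\le s'\big).$$

The map $(\xi,P)\mapsto\xi':=\xi\cup P$ is at most $16^u$-to-one. Indeed, $D(\xi')\le2u$, which leaves at most $2^{2u}$ choices for $P$, and then there are at most $2^{2u}$ choices for $\xi\cap P$. Summing Lemma 8 over $(\xi,P)$ therefore gives
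$$\sum_{\xi'}\mathbb P\big(\tau(\xi',W)\le s'+32K\Lambda u\big)\ge(256\varepsilon)^{-u}\,2^{-16\Lambda u}\,m\,e^{-o(k)} .$$
Every $\xi'$ here has $|(\xi',W)|\ge k$ by (11). Hence there is $C_1$, independent of $\varepsilon$, such that for large $k$ the triple
$$\big(t+C_1u,\ k,\ \log m+u(\log(1/\varepsilon)-C_1)\big)$$
is achievable.

We now trade part of this entropy for time. By the definition of $a$, the number $p_\beta:=\mathbb P(X\le a+\beta/2)$ is positive. A single move shows that $(\beta/2,1,\log p_\beta)$ is achievable. Add $Bu$ copies of it, where $B=\lceil2(C_1+1)/\beta\rceil$, and call the result $(t',k',h')$. Since $t/k\ge\beta$ and $\log m\le k\log3$,
$$\frac{t'}{k'}-\frac tk\le\frac{u\,(C_1-B\beta/2)}{k+Bu}\le-\frac u{k+Bu},$$
$$\frac{h'}{k'}-\frac{\log m}k\ge\frac{u\,\big(\log(1/\varepsilon)-C_1-B\log(3/p_\beta)\big)}{k+Bu}.$$
Fix $\varepsilon$ so small that $\log(1/\varepsilon)\ge1+C_1+B\log(3/p_\beta)$. Then (7) holds with $\theta=\varepsilon/(1+B\varepsilon)$. The smaller of the two values of $\theta$ works in both cases. ∎

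*Proof of Proposition 6.* Lemma 7 covers $t\le\beta k$. For a large enough $A>\beta$, (5) and the bound $m(t,k)\le3^k$ cover $t\ge Ak$. With $\theta$ from Lemma 9, it remains to prove that
$$m(t,k)\,v_n(t-1,k)\le e^{-\theta k/4}$$
for all large $k$, uniformly in $n$ and in $\beta k\le t\le Ak$.

Suppose this fails along a sequence $(n_i,t_i,k_i)$ with $k_i\to\infty$. After passing to a subsequence,
$$t_i/k_i\to\sigma,\qquad k_i^{-1}\log m(t_i,k_i)\to\ell\in[-\theta/4,\log3].$$
Apply Lemma 9 to one sufficiently large index. This gives a fixed achievable triple with
$$t'/k'\le\sigma-\theta/2,\qquad h'/k'\ge\ell+\theta/2>0.$$

Let $C$ be the constant of Proposition 5 for this triple, and put $j_i=\lceil k_i/k'\rceil$. For large $i$ we have $j_it'+C\le t_i-1$ and $j_ik'\ge k_i$. Therefore
$$v_{n_i}(t_i-1,k_i)\le v_{n_i}(j_it'+C,\,j_ik')\le Ce^{-(\ell+\theta/2)k_i}.$$
It follows that $m(t_i,k_i)\,v_{n_i}(t_i-1,k_i)\le e^{-(\theta/2-o(1))k_i}$, a contradiction. ∎

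## 3. Products of graphs

### 3.1. Proof of Theorem 2

The group $\Gamma$ acts on the product graph through its first coordinate. For a function $f$ of the weights $\omega$, write $f^s(\omega)=f\big((\omega(se))_e\big)$. We use the spectral gap of Bernoulli shifts [12, 15], and include its short proof. Deducing concentration from a spectral gap is a classical idea [10].

**Lemma 10.** *For every square-integrable $f$,*
$$2(1-\rho)\operatorname{Var}f\le\frac1{\#S}\sum_{s\in S}\mathbb E\big[(f-f^s)^2\big].$$

*Proof.* Take an orthonormal basis $\varphi_0=1,\varphi_1,\dots$ of $L^2$ of the law of $X$. The products $\prod_e\varphi_{i(e)}(\omega(e))$, with $i$ finitely supported and not identically zero, form an orthonormal basis of the mean-zero functions.

The group $\Gamma$ permutes this basis. Its stabilizers are finite, since edge stabilizers have order at most two. The span of each orbit therefore embeds isometrically and equivariantly in $\ell^2(\Gamma)$. Hence $f\mapsto(\#S)^{-1}\sum_sf^s$ has norm at most $\rho$ on mean-zero functions. Expanding the square finishes the proof. ∎

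*Proof of Theorem 2.* We have $F^s=T((s,x),(s,y))$. By the triangle inequality, $|F-F^s|$ is at most the sum of the weights of the two edges $\{(1,x),(s,x)\}$ and $\{(1,y),(s,y)\}$. Lemma 10 now gives the variance bound when $\mathbb E[X^2]<\infty$; otherwise that bound is trivial.

For the first bound, apply Lemma 10 to $\mathbf 1_{\{F\le t\}}$ and integrate over $t$. With $F'$ an independent copy of $F$,
$$\mathbb E|F-\mathbb EF|\le\mathbb E|F-F'|=2\int\mathbb P(F\le t)\,\mathbb P(F>t)\,dt\le\frac{\max_s\mathbb E|F-F^s|}{1-\rho}\le\frac{2\,\mathbb E[X]}{1-\rho}.\qquad∎$$

### 3.2. Proof of Theorem 3

Write the weights as $1+\varepsilon U_e$, where $\varepsilon\le1$ and $U_e$ is the standard normal distribution function evaluated at a standard normal variable $g_e$. A geodesic between vertices at graph distance $r$ has at most $(1+\varepsilon)r$ edges.

Fix a ray from the root in each tree, and identify the product of the two rays with $\mathbb N^2$. For $z\in\mathbb N^2$, let $M(z)$ be the median of $T(o,z)$. By symmetry, this is the median passage time for any pair of vertices whose coordinate distances are given by $z$.

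We use Talagrand's inequality [19]: a convex or concave $\sigma$-Lipschitz function of independent variables in $[0,1]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/(16\sigma^2)}$. Here it gives
$$\mathbb P\big(|T(o,z)-M(z)|>t\big)\le4e^{-t^2/(32|z|)}. \tag{12}$$

*Step 1: choosing the endpoint.* A directed path in $\mathbb N^2$ that always takes the lighter of its two outgoing edges has mean weight $1+\varepsilon/3$ per step. The law of large numbers and (12) give
$$\min_{|z|=N}M(z)\le(1+\varepsilon/3)N+o(N).$$
Put $\nu=1+0.4\varepsilon$. Then $M(z)-\nu|z|$ is unbounded below. So there are $x\in\mathbb N^2$, with $n:=|x|$ arbitrarily large, that minimize it over $\{|z|\le n\}$.

Fix such an $x$. Let $R=[0,x_1]\times[0,x_2]$, and let $\gamma$ be the geodesic from $o$ to $x$. By (12), with probability $1-o(1)$ we have $|T(y,x)-M(x-y)|\le n^{0.55}$ for all $y\in R$. On this event, for large $n$, every $y\in\gamma\cap R$ with $|y|\ge n^{0.6}$ satisfies
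$$T(o,y)=T(o,x)-T(y,x)\le\nu|y|+2n^{0.55}\le(1+0.41\varepsilon)|y|. \tag{13}$$

*Step 2: the geodesic uses $R$ on every large scale.* Let $\kappa\in(0,1)$. We count self-avoiding paths from $o$ to a vertex $y\in R$ with $|y|=r$ that have at most $(1+\varepsilon)r$ edges, of which at most $\kappa r$ lie in $R$.

Call a step *forward* if it advances a coordinate $i$ along the segment $[0,x_i]$. There are at least $r$ forward steps, and hence at most $\varepsilon r$ other steps. A forward step from a vertex outside $R$ is determined by that vertex. A forward step from a vertex of $R$ is an edge of $R$, and there are at most two choices for it. The number of paths is therefore at most
$$2r\cdot2^{\kappa r}\sum_{i\le\varepsilon r}\binom{2r}i(2d)^i\le e^{r/400},$$
provided that $\varepsilon,\kappa$ are fixed small enough and $r$ is large.

By Hoeffding's inequality, each such path has weight at most $(1+0.45\varepsilon)r$ with probability at most $e^{-r/200}$. Sum over $r\ge n^{0.6}$ and compare with (13). With probability $1-o(1)$, the geodesic uses more than $\kappa|y|$ edges of $R$ before each $y\in\gamma\cap R$ with $|y|\ge n^{0.6}$.

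Next choose $b$ so large that
$$(2d)^{2r+1}\,2^{2r}\,\mathbb P(|g_e|>b)^{\kappa r/2}\le e^{-r}\quad\text{for all }r\ge1.$$
With probability $1-o(1)$, for every $r\ge n^{0.6}$, no self-avoiding path from $o$ with at most $2r$ edges has more than $\kappa r/2$ edges with $|g_e|>b$.

Call $e$ *good* if it lies in $R$ and $|g_e|\le b$. Let $r(e)$ be one plus the distance from $o$ to $e$. On the events above, $\gamma$ has at least $\kappa n/2$ good edges, and for $i\ge n^{0.6}$ the $i$th of them has $r(e)\le3i/\kappa$. Thus, with probability $1-o(1)$,
$$\sum_{e\in\gamma,\ e\text{ good}}\frac1{r(e)}\ge c\log n. \tag{14}$$

*Step 3: perturbing the weights.* We finish with the planar perturbation argument of [3, 17, 18]. For each edge $e$ of $R$, replace $g_e$ by $g_e-\delta_e$, where
$$\delta_e=\frac{\alpha}{r(e)\sqrt{\log n}}.$$
Let $T'$ be the new passage time from $o$ to $x$, and write $T=T(o,x)$.

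At most $2i$ edges of $R$ have $r(e)=i$, so $\sum_e\delta_e^2\le C\alpha^2$. For a small fixed $\alpha$, the two Gaussian laws are therefore within total variation distance $1/10$.

No weight increases, and the weight of each good edge falls by at least $c\delta_e$. By (14), $T'\le T-c\sqrt{\log n}$ with probability $1-o(1)$. For any interval $I$ of length less than $c\sqrt{\log n}$, it follows that
$$2\,\mathbb P(T\in I)-\tfrac1{10}\le\mathbb P(T\in I)+\mathbb P(T'\in I)\le1+o(1).$$
This proves the theorem. ∎

## 4. Concluding remarks

We have proved bounded fluctuations on the lamplighter graph over $\mathbb Z$, and along the second factor of any product with a nonamenable Cayley graph. On a product of two trees, tightness holds when the endpoints share a coordinate, by Theorem 2, and can fail otherwise, by Theorem 3.

Assumption (A2) has two roles in Section 2. It bounds the length of a path by its weight, and it makes $Z_n^+-an$ monotone for some $a>0$. The second role is the essential one, since it turns the distance gained by unfolding into a gain in time. We expect it to be removable.

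**Conjecture 1.** Theorem 1 holds for all positive weights satisfying (A1).

Question 1 of [5] also remains open for base groups such as $\mathbb Z^2$. There a loop need not visit its range twice, and Lemma 9 has no evident analogue.

## Appendix: Loops of small excess

*Proof of Lemma 7.* Put $\alpha=\beta/a\le1$, and assume $k\ge2$. A path from $o$ to $\mathcal O_k$ of weight at most $ak+\beta k$ has between $k$ and $(1+\alpha)k$ edges.

Choose $\lambda>0$ with $\mathbb E[e^{-\lambda(X-a)}]\le0.621$. By Markov's inequality applied to its first $k$ edges, a given self-avoiding path has such a weight with probability at most $e^{\lambda\beta k}(0.621)^k$. Since $0.621\cdot\frac85<1$, it suffices to bound the number of these paths by $Ce^{\phi(\alpha)k}(8/5)^k$. Here $\phi$ denotes a function, which may change from line to line, with $\phi(\alpha)\to0$ as $\alpha\to0$.

Consider such a path ending at $(\eta,0)$. Suppose its positions form an interval of length $w\ge1$, and that it has $n_1$ moves and $n_2$ switches. Then $n_1\ge2w$ and $n_2\ge\#\eta$. By (8),
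$$(n_1-2w)+(n_2-\#\eta)\le\alpha k. \tag{15}$$

The moves form a closed walk on $\mathbb Z$. Viewed cyclically, a closed walk with $j$ local maxima and range of length $w$ has at least $2w+2(j-1)$ steps. So the walk changes direction at most $\alpha k+2$ times, and there are at most $Ce^{\phi(\alpha)k}$ sequences of moves.

Fix the moves. They divide the path into $n_1+1$ *visits* to sites, and self-avoidance allows at most one switch per visit. Mark the first and last visits to each site. At least $2w$ visits are marked, so at most $\alpha k+1$ are unmarked. By (15), at most $\alpha k/2$ sites have switches at two marked visits. There are at most $Ce^{\phi(\alpha)k}$ ways to specify these sites and the switches at unmarked visits.

At each remaining site, the marked visits carry no switch, or one switch in at most two ways. The total number of switches is at most $(1+\alpha)k-2w$. With $z=5/8$, the number of remaining choices is therefore at most
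$$z^{2w-(1+\alpha)k}(1+2z)^{w+1}\le3\,(8/5)^{(1+\alpha)k},$$
because $z^2(1+2z)<1$. Taking $\beta$ small enough completes the proof. ∎
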